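\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newcommand{\C}{\mathbb C}
\newcommand{\ar}{\mathfrak a}
\newcommand{\ac}{\mathfrak a_{\mathbb C}}
\newcommand{\T}{\mathcal T}
\newcommand{\Ch}{\mathcal C}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Uniform Bessel Expansions in Several Variables, and the\\ Heckman--Opdam Functions for Large Spectral Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olver's expansion in modified Bessel functions is extended to integrable systems attached to an arbitrary root system, with Dunkl kernels as basis functions. One holomorphic matrix transforms all solutions at once, so the expansion holds up to the reflection hyperplanes and on the whole universal cover of their complement. The multiplicities are complex, and the error bounds are of Gevrey type. For the hypergeometric functions of Heckman and Opdam, hence for spherical functions of any rank, the expansion is uniform on unbounded tubes.
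\end{abstract}

\section{Introduction}

Olver \cite{O} expanded the solutions of a second order equation with a large parameter and a regular singular point in terms of modified Bessel functions. Volkmer \cite{V}, who needed the Kummer function $U(a,b,z)$ for large $a$, proved that in a disk these expansions hold on every sheet of the logarithm. An expansion of the same kind, due to Stanton and Tomas \cite{ST}, is a basic tool of harmonic analysis on symmetric spaces of rank one.

In higher rank the singular point becomes the union of the reflection hyperplanes, or walls, of a root system $R$ with reflection group $W$. Bessel functions are replaced by the Dunkl kernel $E(x,\lambda)$. The spherical functions are special cases of the hypergeometric function $F(x,\lambda)$ of Heckman and Opdam \cite{HO}. Here much less is known. On symmetric spaces there are integral representations, to which stationary phase was applied in \cite{DKV,Cl}. Duistermaat \cite{Du} rewrote the spherical integral with a Euclidean phase. Marshall \cite{Ma} obtained bounds and asymptotic formulas for bounded $x$ and imaginary $\lambda$ in a cone of regular vectors. For general multiplicities one has the limit $F(\varepsilon x,\lambda/\varepsilon)\to|W|^{-1}\sum_wE(x,w\lambda)$ of \cite{BO,dJ}, with an error estimate for three families of type $BC$ \cite{RV}. Bounds for $E$ up to the walls were found recently in \cite{La,CLWW}. We know of no complete Bessel-type expansion for general root systems and multiplicities.

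We prove two such expansions. The first, Theorem~\ref{t:local}, is Olver's theorem in several variables. It applies on compact sets to general integrable perturbations of the Dunkl system, for example to the elliptic Calogero--Moser systems. The second, Theorem~\ref{t:global}, treats the hypergeometric system on unbounded domains. For reduced $R$ and multiplicities with $\Re k_\alpha\ge0$ it begins
\begin{equation}\label{e:head}
F(x,\lambda)=\frac{h(x)}{|W|}\sum_{w\in W}E(x,w\lambda)\Bigg(1+\sum_{\alpha\in R_+}\frac{k_\alpha(1-k_\alpha)\,c(\alpha(x))}{\langle w\lambda,\alpha^\vee\rangle}+O\big(\delta(\lambda)^{-2}\big)\Bigg),
\end{equation}
where
\[
h(x)=\prod_{\alpha\in R_+}\Big(\frac{\alpha(x)}{2\sinh\frac12\alpha(x)}\Big)^{k_\alpha},\qquad
c(t)=\frac12\coth\frac t2-\frac1t,\qquad
\delta(\lambda)=\min_{w\ne1}|w\lambda-\lambda|.
\]
The estimate is uniform for all real $x$, the walls included, and in a tube around the real space. The complex vector $\lambda$ need only keep a fixed distance from the walls. After $N$ terms the error in the bracket is at most $(CN/\delta(\lambda))^N$. The same coefficients give the expansion of the Harish-Chandra series on all sheets, which is the counterpart of Volkmer's result for $U$.

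Section~\ref{s:system} introduces the systems, and Section~\ref{s:formal} constructs the formal expansion. Sections~\ref{s:domains} and~\ref{s:inhom} contain the main estimate, from which Olver's theorem follows in Section~\ref{s:olver}. Sections~\ref{s:rec} and~\ref{s:hyper} treat the hypergeometric system. In Section~\ref{s:walls} we let $\lambda$ reach the walls, and in Section~\ref{s:compare} we return to rank one.

\section{Olver's equation and the Dunkl system}\label{s:system}

The equation studied in \cite{O,V} is
\begin{equation}\label{e:olver}
w''=\frac1zw'+\Big(u^2+\frac{\mu^2-1}{z^2}+f(z)\Big)w,
\end{equation}
with $f$ even and analytic. With $w=z^{1+\mu}\varphi$, $y_\pm=\frac12(\varphi\pm\varphi'/u)$ and $k=\mu+\frac12$ it becomes
\begin{equation}\label{e:rank1}
y_\pm'=\pm uy_\pm+\frac kz(y_\mp-y_\pm)\pm\frac{f(z)}{2u}(y_++y_-).
\end{equation}
This is the form that we generalize.

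Let $R$ be a root system, possibly not reduced, which spans a Euclidean space $\ar$ of dimension $n$. Let $R_+$ be a set of positive roots, $W$ the group generated by the reflections $s_\alpha$, and $k\colon R\to\C$ a $W$-invariant function. We extend the inner product bilinearly to $\ac$ and write $\lambda(x)=\langle\lambda,x\rangle$. Thus $d\lambda$ is a constant $1$-form. Up to constant factors, $\delta(\lambda)$ equals $\min_\alpha|\alpha(\lambda)|$.

Vectors and matrices are indexed by $W$, and their norm is the largest norm of an entry. The vector $\one$ has all entries $1$, and $e_1$ is the unit vector belonging to the identity. The group acts by $(vY)_w=Y_{v^{-1}w}$. A matrix-valued form $\Theta$ is \emph{equivariant} if $v^*\Theta=v\Theta v^{-1}$ for all $v\in W$.

The Dunkl operators
\[
T_\xi=\partial_\xi+\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\xi)}{\alpha(x)}(1-s_\alpha)
\]
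commute \cite{Dk}. In terms of $Y_w(x)=f(w^{-1}x)$, the equations $T_\xi f=\lambda(\xi)f$ form the integrable \emph{Dunkl system}
\begin{equation}\label{e:dunkl}
dY=(\Lambda+\omega)Y,\qquad \Lambda=\diag\big(d(w\lambda)\big),\qquad \omega=\sum_{\alpha\in R_+}k_\alpha\frac{d\alpha}{\alpha}(s_\alpha-1).
\end{equation}
Its solutions live on the universal cover of the complement of the walls.

For $\Re k\ge0$ there is an entire solution $\E(x,\lambda)=(E(x,w\lambda))_w$ with $\E(0,\lambda)=\one$. The Dunkl kernel $E$ is entire and symmetric, $E(wx,w\lambda)=E(x,\lambda)$, and $E(tx,\lambda)=E(x,t\lambda)$; see \cite{Op93}. Since $s_\alpha-1$ is negative semidefinite, we also have for $\Re k\ge0$:
\begin{equation}\label{e:nonres}
\text{no sum of matrices $k_\alpha(s_\alpha-1)$ has an eigenvalue with positive real part.}
\end{equation}

Now let $k$ be arbitrary, let $\delta(\lambda)\ge1$, and let $D\subset\ac$ be open, convex and $W$-invariant. We consider
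\begin{equation}\label{e:system}
dY=(u\Lambda+\omega+B)Y,\qquad B=\sum_{j=0}^\infty B_j(x)u^{-j}.
\end{equation}
We assume that the $B_j$ are holomorphic equivariant $1$-forms on $D$ with $|B_j|\le M^{j+1}$, where $M\ge1$, and that the system is integrable for $|u|>M$. A matrix $G$ carries solutions of $dY=(u\Lambda+\omega)Y$ to solutions of \eqref{e:system} if
\begin{equation}\label{e:gauge}
dG=[u\Lambda+\omega,G]+BG.
\end{equation}

We say that a bounded function $f$ has the \emph{Gevrey expansion} $\sum f_mu^{-m}$ if
\[
\Big|f-\sum_{m=0}^{N-1}f_mu^{-m}\Big|\le\Big(\frac{CN}{|u|}\Big)^N\qquad\text{for all } N\ge1
\]
and all sufficiently large $u$ under consideration. It is standard that this property passes to products, and to inverses of matrices $I+O(1/u)$. Throughout, the constants $C$ do not depend on $x$, $u$, $N$ or $\lambda$, unless we say otherwise.

\section{The formal solution}\label{s:formal}

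For a matrix-valued $p$-form $\Theta$ we put
\[
\nabla\Theta=d\Theta-(u\Lambda+\omega+B)\wedge\Theta+(-1)^p\Theta\wedge(u\Lambda+\omega).
\]
Then \eqref{e:gauge} reads $\nabla G=0$, and integrability gives $\nabla^2=0$. We have $\nabla=d-uL-P$, where
\begin{equation}\label{e:LP}
(L\Theta)_{wv}=\mu_{wv}\wedge\Theta_{wv},\quad \mu_{wv}=d(w\lambda-v\lambda),\qquad
P\Theta=\sum_{\alpha\in R_+}k_\alpha\frac{d\alpha}\alpha\wedge[s_\alpha,\Theta]+B\wedge\Theta.
\end{equation}
The form $d\alpha\wedge(s_\alpha^*\Theta-\Theta)$ vanishes at every point of the wall $\alpha=0$. Hence $P$ maps holomorphic equivariant forms to holomorphic equivariant forms.

Inserting $\sum G_mu^{-m}$ into \eqref{e:gauge} gives $LG_0=0$ and
\begin{equation}\label{e:rec}
LG_{m+1}=\Theta_m:=dG_m-[\omega,G_m]-\sum_{j=0}^mB_jG_{m-j},\qquad m\ge0.
\end{equation}

\begin{Lemma}\label{l:formal}
There are unique holomorphic equivariant matrices $G_m$ on $D$ which satisfy these equations together with $G_0(0)=I$ and $G_m(0)\one=0$ for $m\ge1$.
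\end{Lemma}

\begin{proof}
The coefficient of $u$ in the integrability condition is $L(\omega+B_0)=0$. The entries $\omega_{wv}$, $w\ne v$, are multiples of $\mu_{wv}$. Therefore,
\begin{equation}\label{e:mult}
\omega_{wv}\text{ and }(B_0)_{wv}\text{ are scalar multiples of }\mu_{wv}\quad\text{for } w\ne v.
\end{equation}
The constant term of the condition is $dB_0=(\omega+B_0)\wedge(\omega+B_0)+LB_1$. By \eqref{e:mult} its right-hand side has zero diagonal. So the forms $(B_0)_{ww}$ are closed, and we must take $G_0=\diag(\exp\int_0^x(B_0)_{ww})$.

The substitution $Y=G_0\tilde Y$ replaces $B$ by the holomorphic equivariant form $G_0^{-1}([\omega,G_0]+BG_0-dG_0)$. We may thus assume that
\begin{equation}\label{e:norm}
B_0\text{ has zero diagonal},\qquad G_0=I.
\end{equation}

Suppose that $G_0,\dots,G_m$ satisfy the first $m$ equations \eqref{e:rec}. Then
\[
\nabla\sum_{j\le m}G_ju^{-j}=u^{-m}\Theta_m+u^{-m-1}\Theta'+\cdots.
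\]
Applying $\nabla$ again, we find
\[
L\Theta_m=0,\qquad d\Theta_m=(\omega+B_0)\wedge\Theta_m+\Theta_m\wedge\omega+L\Theta'.
\]
By the first equation, $(\Theta_m)_{wv}$ is a multiple of $\mu_{wv}$ for $w\ne v$. By the second equation and \eqref{e:mult}, the diagonal entries of $\Theta_m$ are then closed.

For $m=0$ these entries vanish. For $m\ge1$, adding an equivariant diagonal matrix $X$ to $G_m$ keeps the earlier equations and adds $dX$ to the diagonal of $\Theta_m$. Exactly one $X$ makes this diagonal vanish and gives $G_m(0)\one=0$. After this choice, \eqref{e:rec} determines the off-diagonal entries of $G_{m+1}$. Each step preserves equivariance, so the induction continues.
\end{proof}

The bounds on $B_j$ were not used here. On compact subsets of $D$, the reduction to \eqref{e:norm} only replaces $M$ by another constant independent of $\lambda$.

\section{Admissible domains}\label{s:domains}

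In one variable, division by $z$ is bounded on the bounded analytic functions in a disk that vanish at $0$. In several variables the walls meet the boundary, and $P$ is in general unbounded. We therefore need special domains.

In this section and the next, $\alpha$ denotes a unit normal of a wall, and $x'=x-\alpha(x)\alpha$. We call a bounded, convex, open, $W$-invariant set $\Omega$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(i)] There is $r>0$ such that $x\in\Omega$ and $|\alpha(x)|\le r$ imply $x'+\zeta\alpha\in\Omega$ for all complex $|\zeta|\le r$.
\item[(ii)] For every $\eta>0$ there is $\eta'>0$ with this property. If $x,y\in\overline\Omega$ and $\tau$ is a complex linear form of norm $1$ with $|\tau(x-y)|\ge\eta$, then $\overline\Omega$ contains a disk $\{\frac12(x+y)+\zeta\xi:|\zeta|\le1\}$ with $|\tau(\xi)|\ge\eta'$.
\end{itemize}

\begin{Lemma}\label{l:domain}
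Every compact set $X\subset D$ lies in an admissible domain $\Omega$ with $\overline\Omega\subset D$.
\end{Lemma}

\begin{proof}
We may assume that $X$ is convex and $W$-invariant. Choose $c>0$ such that $\dist(x,X)^2\le c$ implies $x\in D$. Choose $0<\epsilon\le1$ such that $\epsilon|x|^2\le c/3$ on $X$, and put
\[
\psi(x)=\dist(x,X)^2+\epsilon|x|^2.
\]
Let $F$ run through the intersections of walls, including $F=\ac$, and let $\pi_F$ be the orthogonal projection onto $F$. The function $\dist(x,X)^2$ is convex and has a $2$-Lipschitz gradient. By invariance, the gradient of $\psi$ at a point of $F$ lies in $F$. Hence
\begin{equation}\label{e:psi}
\epsilon|x-\pi_Fx|^2\le\psi(x)-\psi(\pi_Fx)\le2|x-\pi_Fx|^2.
\end{equation}
There is $C_0$ such that $|x-\pi_{F\cap\alpha^\perp}x|^2\le C_0(|x-\pi_Fx|^2+|\alpha(x)|^2)$ for all $F$ and $\alpha$. Define
\[
c_0=0,\qquad c_{j+1}=c_j+3C_0\big(c_j/\epsilon+r^2\big),
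\]
with $r$ so small that $c_n\le c/3$. We set
\[
\phi(x)=\max_F\big(\psi(\pi_Fx)+c_{\operatorname{codim}F}\big),\qquad\Omega=\{\phi<c\}.
\]
The function $\phi$ is convex and invariant, and $\psi\le\phi\le\psi+c/3$. Thus $X\subset\Omega$ and $\overline\Omega=\{\phi\le c\}\subset D$.

Let $|\alpha(x)|\le r$. Suppose that the maximum is attained at some $F\not\subset\alpha^\perp$ of codimension $j$. Comparison with $F=\ac$ gives $\epsilon|x-\pi_Fx|^2\le c_j$. By \eqref{e:psi}, the term belonging to $F\cap\alpha^\perp$ is at least
\[
\psi(x)-2C_0\big(c_j/\epsilon+r^2\big)+c_{j+1}>\psi(\pi_Fx)+c_j,
\]
a contradiction. So $\phi(x)$ depends only on $x'$ when $|\alpha(x)|\le r$. This proves (i).

By compactness it suffices to prove (ii) near one triple $(x_0,y_0,\tau_0)$. For each $F$, either $\pi_F(x_0-y_0)=0$, or strict convexity of $\psi$ makes the term belonging to $F$ smaller than $c$ at $\frac12(x_0+y_0)$. Therefore a fixed small multiple $\xi$ of $x_0-y_0$ works for all nearby triples.
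\end{proof}

For a bounded Borel function $f$ on an admissible domain we define
\[
A_\alpha f(x)=\frac{f(x)}{\alpha(x)}\quad\text{if }|\alpha(x)|\ge\frac r4,\qquad
A_\alpha f(x)=\frac1{2\pi i}\oint_{|\zeta|=r/2}\frac{f(x'+\zeta\alpha)\,d\zeta}{\zeta(\zeta-\alpha(x))}\quad\text{otherwise}.
\]
If $f$ is holomorphic and vanishes on the wall, then $A_\alpha f=f/\alpha$. A nonnegative real affine function on $|\zeta|\le r$ varies by at most a factor $3$ on $|\zeta|\le r/2$. Consequently, for every real affine function $\ell\ge0$ on $\Omega$,
\begin{equation}\label{e:local}
|f|\le(1+\ell)^{-1/2}\quad\text{implies}\quad|A_\alpha f|\le C(1+\ell)^{-1/2},
\end{equation}
with $C$ independent of $\ell$. In particular, $P$ is bounded in the supremum norm $\|\cdot\|$ on holomorphic equivariant forms.

\section{The inhomogeneous equation}\label{s:inhom}

We fix an admissible domain $\Omega$ with $\overline\Omega\subset D$, and we assume \eqref{e:norm} and $|u|\ge2M$. For an index pair $i=(w,v)$, let $\nu_i$ be the linear form $u(w\lambda-v\lambda)$. Choose a point $a_i\in\overline\Omega$ where $\Re\nu_i$ is maximal, in such a way that $a_{(gw,gv)}=ga_{(w,v)}$ for $g\in W$. Then
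\[
\ell_i(x)=\Re\nu_i(a_i-x)\ge0\qquad\text{on }\overline\Omega.
\]
For a bounded $p$-form $\Theta$ we define the twisted Poincar\'e homotopy
\begin{equation}\label{e:H}
(H\Theta)_i(x)=\int_0^1e^{(1-t)\nu_i(x-a_i)}\,t^{p-1}\,\iota_{x-a_i}\Theta_i(x_t)\,dt,\qquad x_t=a_i+t(x-a_i),
\end{equation}
where $\iota$ denotes contraction. The exponential has modulus $e^{-(1-t)\ell_i(x)}$. So $H$ is uniformly bounded. It preserves holomorphy and equivariance, and $H^2=0$.

With $d_u=d-uL$ we have
\begin{equation}\label{e:homotopy}
d_uH\Theta+Hd_u\Theta=\Theta
\end{equation}
whenever the holomorphic $1$-form $\Theta$ and $d_u\Theta$ are bounded. This is the usual homotopy formula conjugated by $e^{\nu_i}$. Since $a_i$ may lie on the boundary, one integrates over $[t_0,1]$ and lets $t_0\to0$.

Neither $H$ nor $HP$ need be small for large $u$. However, a threefold product is small.

\begin{Lemma}\label{l:small}
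On bounded holomorphic equivariant forms of degree $1$ or $2$, we have $\|HPHPH\|\to0$ as $|u|\to\infty$. The convergence is uniform in $\arg u$, $\lambda$ and $B$.
\end{Lemma}

\begin{proof}
We may omit the part $B-B_0=O(1/u)$ of $P$. We have $[s_\alpha,\Theta]_{wv}=\Theta_{s_\alpha w,v}-\Theta_{w,s_\alpha v}$. By this and \eqref{e:mult}, the rest of $P$ is a sum of a bounded number of elementary operators of the following kind. An elementary operator takes one entry $\Theta_j$ and puts $\tau\wedge A\Theta_j$ into another entry $i$. Here $\tau$ is a linear form of norm $1$, identified with its differential, such that
\begin{equation}\label{e:step}
\nu_i-\nu_j=\kappa\tau,\qquad|\kappa|\ge|u|.
\end{equation}
The operator $A$ acts on coefficients. It is $\pm k_\alpha A_\alpha$ or multiplication by a bounded function, so it satisfies \eqref{e:local}. Elementary operators are defined on all bounded Borel forms. It suffices to estimate $HS'HSH$ for two of them, $S$ and $S'$.

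Put $m_j=(1+\ell_j)^{-1/2}$ and $m_{ij}=(1+\ell_i+\ell_j)^{-1/2}$. We claim that \eqref{e:step} implies
\begin{equation}\label{e:geom}
|\tau(x-y)|\,m_{ij}\big(\tfrac12(x+y)\big)\le\varepsilon(u)\qquad\text{for } x,y\in\overline\Omega,
\end{equation}
where $\varepsilon(u)\to0$ depends only on $\Omega$ and $|u|$. Indeed, let $|\tau(x-y)|\ge\eta$ and take $\xi$ from (ii). As $\ell_i$ and $\ell_j$ are nonnegative on the disk, their sum at its center is at least $|\nu_i(\xi)|+|\nu_j(\xi)|\ge|u|\eta'$. So in all cases the left-hand side is at most $\max(\eta,C(|u|\eta')^{-1/2})$.

A nonnegative affine function $g$ on $[0,1]$ satisfies $g(t)\ge2\min(t,1-t)g(\frac12)$. Hence $\int_0^1(1+g)^{-1/2}dt\le2(1+g(\frac12))^{-1/2}$. On the segment in \eqref{e:H} we take $g(t)=(1-t)\ell_i(x)+\ell_j(x_t)$ and obtain
\begin{equation}\label{e:int1}
\int_0^1e^{-(1-t)\ell_i(x)}m_j(x_t)\,dt\le2m_{ij}(x_{1/2})\le3m_{ij}(x).
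\end{equation}
On an arbitrary segment in $\overline\Omega$ we obtain in the same way
\begin{equation}\label{e:int2}
\int_0^1m_{ij}(x_t)\,dt\le2m_{ij}(x_{1/2}).
\end{equation}

Let $\|\Theta\|\le1$, and let $S$ go from $j$ to $i$. By \eqref{e:H} and \eqref{e:local}, the form $Z=A(H\Theta)_j$ satisfies $|Z|\le Cm_j$. If $\Theta$ has degree $1$, then $Z$ is a function, and $HSH\Theta$ contains the factor $\tau(x-a_i)$. It is $O(\varepsilon(u))$ by \eqref{e:int1} and \eqref{e:geom}. This settles degree $1$.

If $\Theta$ has degree $2$, we use $\iota_\xi(\tau\wedge Z)=\tau(\xi)Z-Z(\xi)\tau$. The same estimates give
\[
(HSH\Theta)_i=O(\varepsilon(u))+f\tau,\qquad|f|\le Cm_{ij}.
\]
Let $S'$ go from $i$ to $l$, with data $\tau'$ and $A'$. It maps $f\tau$ to $(A'f)\,\tau'\wedge\tau$, and $|A'f|\le Cm_{ij}\le Cm_i$. When we apply $H$, with $x_t=a_l+t(x-a_l)$, the result is bounded by
\[
C\big(|\tau'(x-a_l)|+|\tau(x-a_l)|\big)\int_0^1e^{-(1-t)\ell_l(x)}m_{ij}(x_t)\,dt.
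\]
The integral is at most $2m_{li}(x_{1/2})$ by \eqref{e:int1}, and at most $2m_{ij}(x_{1/2})$ by \eqref{e:int2}. We use the first bound with $\tau'$ and the second with $\tau$. Then \eqref{e:geom} gives $O(\varepsilon(u))$ again.
\end{proof}

\begin{Lemma}\label{l:solve}
There are $C$ and $u_0$, depending only on $R$, $k$, $\Omega$, $M$, with the following property. Let $|u|\ge u_0$, and let $\Theta$ be a bounded holomorphic equivariant $1$-form on $\Omega$ with $\nabla\Theta=0$. Then $\Theta=\nabla X$ for a holomorphic equivariant matrix $X$ with $\|X\|\le C\|\Theta\|$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:small}, $\|(HP)^3\|\le\frac12$ in degrees $0$ and $1$ when $|u|\ge u_0$. Define $\rho_0=\Theta$ and $\rho_{j+1}=\rho_j-\nabla H\rho_j$. Then $\nabla\rho_j=0$, that is, $d_u\rho_j=P\rho_j$. By induction and \eqref{e:homotopy}, each $\rho_j$ is bounded and
\[
\rho_{j+1}=HP\rho_j+PH\rho_j.
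\]
Since $H^2=0$, we get $H\rho_j=(HP)^jH\Theta$, which decreases geometrically. The displayed recursion now shows that $\rho_j\to0$. Thus $X=\sum_jH\rho_j$ has the required properties.
\end{proof}

\section{Olver's theorem in several variables}\label{s:olver}

\begin{Theorem}\label{t:local}
Let $k$ be any complex multiplicity. Every compact subset of $D$ lies in a convex $W$-invariant domain $\Omega\subset D$ with the following property. For all complex $u$ with $|u|\ge u_0$, equation \eqref{e:gauge} has a holomorphic, invertible, equivariant solution $G$ on $\Omega$ such that $G(0)\one=\one$ and
\begin{equation}\label{e:main}
\Big|G(x,u)-\sum_{m=0}^{N-1}\frac{G_m(x)}{u^m}\Big|\le\Big(\frac{CN}{|u|}\Big)^N\qquad\text{for } x\in\Omega,\ N\ge1.
\end{equation}
The constants $C$ and $u_0$ depend only on $R$, $k$, $D$, $M$ and the compact set. In particular, they are the same for all $\lambda$ with $\delta(\lambda)\ge1$.
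\end{Theorem}

\begin{proof}
We may assume \eqref{e:norm}. Let $\Omega_1$ be given by Lemma~\ref{l:domain}, and let $\|\cdot\|_t$ be the supremum on $t\Omega_1$. The operator $[\omega,\cdot\,]$ is bounded in these norms, uniformly for $\frac12\le t\le1$.

The off-diagonal part of $G_{m+1}$ is obtained from $\Theta_m$ by division by $\mu_{wv}$, and $|\mu_{wv}|\ge1$. Its diagonal is obtained by integrating the diagonal of $\Theta_{m+1}$ from $0$, which involves no further derivative. Cauchy's estimate therefore gives
\[
\|G_{m+1}\|_t\le C\Big(\frac{\|G_m\|_{t'}}{t'-t}+\sum_{j=0}^mM^j\|G_{m-j}\|_t\Big),\qquad \tfrac12\le t<t'\le1.
\]
As in the method of Nagumo norms \cite{CRSS}, we take $t'=t+(1-t)/(m+1)$. Induction yields $\|G_m\|_t\le(A_0m/(1-t))^m$ with a constant $A_0$.

Fix $t\in[\frac12,1)$ such that the admissible domain $\Omega=t\Omega_1$ contains the compact set. For $G^{[N]}=\sum_{m\le N}G_mu^{-m}$ we have
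\[
\nabla G^{[N]}=u^{-N}\Theta_N-\sum_{m\le N<j+m}B_jG_mu^{-j-m}.
\]
Hence there is a constant $A$ such that on $\Omega$, for $|u|\ge2M$ and $N\ge1$,
\[
|G_N|\le(AN)^N,\qquad|\nabla G^{[N]}|\le(AN/|u|)^N.
\]
Let $N_0=\lfloor|u|/(eA)\rfloor$. Lemma~\ref{l:solve} gives $X$ with $\nabla X=\nabla G^{[N_0]}$ and $\|X\|\le Ce^{-N_0}$. Then $G=G^{[N_0]}-X$ solves \eqref{e:gauge}. By equivariance all row sums of $G(0)$ are equal, and their value is $1+O(e^{-N_0})$. We divide $G$ by this number.

It remains to pass from $N_0$ to an arbitrary $N$. We have $e^{-N_0}\le e(eAN/|u|)^N$. A term with $N\le m\le N_0$ is at most $(Am/|u|)^Ne^{N-m}$. A term with $N_0<m<N$ is at most $(eAN/|u|)^N$. Summation gives \eqref{e:main}. The case $N=1$ shows that $G$ is invertible.
\end{proof}

Since $G$ is single-valued, \eqref{e:main} gives the expansion of every solution of \eqref{e:system} on every sheet, with the same constants. The error is relative to the norm of the corresponding solution of the Dunkl system.

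We now state the result for scalar equations. Let $p_1,\dots,p_n$ be homogeneous generators of the $W$-invariant polynomials, of degrees $d_i$. Suppose that the operators
\begin{equation}\label{e:ops}
\mathcal L_i=p_i(T)+\sum_{|a|<d_i}f_{ia}(x)T^a,\qquad f_{ia}\text{ holomorphic in }D,
\end{equation}
act on invariant functions as commuting invariant differential operators. Near the origin, and after conjugation by a scalar function, the elliptic Calogero--Moser and Inozemtsev systems are of this form, because their integrals are sections of a sheaf of Cherednik algebras \cite[Section~6]{EFMV}.

Fix $\lambda$ with $\delta(\lambda)\ge1$. Let $q_w$ be the $W$-harmonic polynomial which is $1$ at $w\lambda$ and $0$ on the rest of the orbit. A germ at a regular point is extended to the orbit of that point by invariance.

\begin{Theorem}\label{t:scalar}
Let $\Omega$ be as above. For $|u|\ge u_0$ there are holomorphic functions $a_w(x,u)$ on $\Omega$, having Gevrey expansions, such that
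\[
\varphi=\sum_{w\in W}a_w(x,u)\,q_w(T/u)\varphi_0
\]
maps the solutions of the Bessel system $p_i(T)\varphi_0=p_i(u\lambda)\varphi_0$ bijectively onto the solutions of $\mathcal L_i\varphi=p_i(u\lambda)\varphi$, on every sheet. Here the constants may depend on $\lambda$.
\end{Theorem}

\begin{proof}
For a solution $\varphi$ put $Y_w=q_w(T/u)\varphi$. Then $\varphi=\sum_wY_w$ and $Y_w(s_\alpha x)=Y_{s_\alpha w}(x)$. By Chevalley's theorem, every polynomial $q$ can be written as
\[
q=\sum_vq(v\lambda)q_v+\sum_ir_i\,\big(p_i-p_i(\lambda)\big),\qquad\deg r_i\le\deg q-d_i.
\]
We substitute $T/u$, apply the result to $\varphi$, and use \eqref{e:ops}. The commutator of $T_\xi$ with a holomorphic function is a combination of group elements with holomorphic coefficients. So induction on $\deg q$ gives
\[
q(T/u)\varphi=\sum_v\big(q(v\lambda)+u^{-1}b_v\big)Y_v,
\]
where $b_v$ is holomorphic in $D$, polynomial in $1/u$, and independent of $\varphi$. The choice $q=\langle\xi,\cdot\rangle q_w$ shows that $Y$ satisfies a system \eqref{e:system}. For the Bessel system we get $B=0$.

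The $\mathcal L_i$ commute, and their symbols form a regular sequence. Hence there are $d_1\cdots d_n=|W|$ independent solutions $\varphi$ near a regular point. As $\varphi\mapsto Y$ is injective, the system for $Y$ is integrable. Its coefficients are determined by its solutions, so they are equivariant. We apply Theorem~\ref{t:local} in a relatively compact convex subdomain of $D$ and let $a_w$ be the column sums of $G$.
\end{proof}

\section{Recessive solutions}\label{s:rec}

From now on $R$ is crystallographic. With $\rho=\frac12\sum_{R_+}k_\alpha\alpha$, the commuting Cherednik operators \cite{Ch,Op95} are
\[
\partial_\xi+\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\xi)}{1-e^{-\alpha}}(1-s_\alpha)-\rho(\xi).
\]
We have $(1-e^{-t})^{-1}=t^{-1}+\frac12+c(t)$. In terms of $Y_w(x)=f(w^{-1}x)$, their eigenvalue equations therefore become the integrable \emph{hypergeometric system}
\begin{equation}\label{e:hyper}
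dY=(\Lambda+\omega+B)Y,\qquad
(BY)_w=\sum_{\beta\in wR_+}k_\beta\,d\beta\,\Big(c(\beta)\big(Y_{s_\beta w}-Y_w\big)+\tfrac12Y_{s_\beta w}\Big).
\end{equation}
The form $B$ is equivariant and holomorphic in the tube
\[
\T=\{x\in\ac:|\Im\alpha(x)|<2\pi\text{ for all }\alpha\in R\}.
\]
For $\Re k\ge0$ there is a solution $\Psi(x,\lambda)$ holomorphic at $0$ with $\Psi(0,\lambda)=\one$. Its first component is Opdam's nonsymmetric hypergeometric function, and $F=|W|^{-1}\sum_w\Psi_w$; see \cite{Op95}. Restriction to rays and \eqref{e:nonres} show that $\Psi$ is unique and is holomorphic in $\T\times\ac$.

The solutions $\E$ and $\Psi$ correspond to $I_\mu$. We next construct those that correspond to $K_\mu$. Let $\Ch\subset\ar$ be an open chamber with $-\Re\lambda\in\overline\Ch$, and let $R_\Ch$ be the set of roots positive on $\Ch$. The cut tube
\[
\T_\Ch=\{x\in\T:\alpha(x)\notin(-\infty,0]\text{ for }\alpha\in R_\Ch\}
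\]
is star-shaped. On it we take the principal value of $\varpi=\prod_{\alpha\in R_\Ch}\alpha^{k_\alpha}$. We substitute $Y=Z/\varpi$ in \eqref{e:dunkl} and $Y=hZ/\varpi$ in \eqref{e:hyper}. Both systems take the form
\begin{equation}\label{e:Z}
dZ=(\Lambda+A)Z,\qquad(AZ)_w=\sum_{\beta\in wR_+}k_\beta\,\phi(\beta(x))\,d\beta\,Z_{s_\beta w},
\end{equation}
with $\phi(t)=1/t$ and $\phi(t)=(1-e^{-t})^{-1}$, respectively.

For small $r>0$, let $\T(r)$ be the set where $r<|\Im\alpha(x)|<2\pi-r$ for all roots. We write $\lambda=u\lambda_0$ with $\delta(\lambda_0)=1$. The phrase ``$x\to\infty$ in $\Ch$'' means that $\alpha(x)\to+\infty$ for all $\alpha\in R_\Ch$. The next proof is of Levinson type; compare \cite{RdJ}.

\begin{Lemma}\label{l:jost}
There is $u_0=u_0(R,k,r)$ such that the following holds if $|u|\ge u_0$ and $-\Re\lambda\in\overline\Ch$. System \eqref{e:Z} has exactly one solution $Z$ on $\T_\Ch$ for which $U=e^{-\lambda(x)}Z$ has a limit with first component $1$ as $x\to\infty$ in $\Ch$. On $\T(2r)$, $U$ has a Gevrey expansion with leading term $e_1$. The constants are uniform in $\lambda_0$ and locally uniform in $k$, and $Z$ is continuous in $k$.
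\end{Lemma}

\begin{proof}
Fix a closed ball in $\Ch$. For a unit vector $\mu\in\ac$, the part of this ball where $|\mu(\xi)|<c_0$ has measure $O(c_0)$. So for a fixed small $c_0$ we can choose $\xi$ in the ball such that the numbers $(w\lambda_0)(\xi)$ have mutual distances at least $c_0$. Then
\[
\kappa_w=(w\lambda-\lambda)(\xi)\quad\text{satisfies}\quad\Re\kappa_w\ge0,\qquad|\kappa_w|\ge c_0|u|\quad(w\ne1).
\]
We work on
\[
\mathcal U=\T(r)\cup\{x\in\T:\Re\alpha(x)>1\text{ for }\alpha\in R_\Ch\}.
\]
This set is connected and is preserved by $x\mapsto x+t\xi$, $t\ge0$. The function $\sigma=\sum_{\alpha}(1+|\alpha(x)|)^{-1}$ satisfies $\int_0^\infty\sigma(x+t\xi)^2dt\le C$.

On $\mathcal U$ we have $|A|\le C$ and $|\partial A|\le C\sigma^2$. In the Dunkl case $A=O(\sigma)$. In the hypergeometric case $A=A_\infty+O(\sigma^2)$, where $A_\infty$ is the limit of $A$ in a chamber whose closure contains $\Re x$. Let $y$ lie in that chamber, and let $y_+$ lie in the positive chamber. If the entry $(w,v)$ of $A_\infty$ is nonzero, then $\langle wy_+,y\rangle>\langle vy_+,y\rangle$. So $A_\infty$ is strictly triangular for a suitable ordering of $W$.

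Put $\Lambda_0=\Lambda/u$. Riesz projections on circles of radius $c_0/2$ give matrices $Q(X)$ and $\Delta(X)$ such that
\[
Q(X)^{-1}\big(\Lambda_0(\xi)+X\big)Q(X)=\Lambda_0(\xi)+\Delta(X).
\]
They are holomorphic and bounded in a fixed neighborhood of $X=0$, uniformly in $\lambda_0$. The matrix $Q$ has diagonal entries $1$, and $Q(0)=I$. The matrix $\Delta(X)$ is diagonal. It equals the diagonal of $X$ up to $O(|X|^2)$, and it vanishes when $X$ is strictly triangular.

We take $X=A(\xi)/u$ and substitute $U=QV$. In both cases the equation in the direction $\xi$ becomes
\begin{equation}\label{e:V}
\partial_\xi V=(\kappa+\tilde A)V,\qquad\kappa=\diag(\kappa_w),\qquad\tilde A=u\Delta-Q^{-1}\partial_\xi Q=O\big(\sigma^2/|u|\big).
\end{equation}
For large $|u|$ the equation
\begin{equation}\label{e:volt}
V(x)=e_1-\int_0^\infty e^{-t\kappa}(\tilde AV)(x+t\xi)\,dt
\end{equation}
is solved by a uniformly convergent Neumann series. Its solution is bounded and holomorphic on $\mathcal U$, and continuous in $k$. It tends to $e_1$ as all $\Re\alpha(x)$, $\alpha\in R_\Ch$, tend to $+\infty$. The same contraction shows that a solution of \eqref{e:V} on a ray $x+t\xi$ which tends to $0$ vanishes identically.

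Let $A_\infty$ now be the limit of $A$ in $\Ch$, which is $0$ in the Dunkl case. Then $U$ tends to the eigenvector $q$ of $(\Lambda+A_\infty)(\xi)$ with eigenvalue $\lambda(\xi)$ and $q_1=1$. By integrability the triangular matrices $(\Lambda+A_\infty)(\eta)$, $\eta\in\ar$, commute. Hence $(\Lambda+A_\infty)(\eta)q=\lambda(\eta)q$.

Again by integrability, $\partial_\eta Z-(\Lambda+A)(\eta)Z$ solves the equation in the direction $\xi$. After multiplication by $e^{-\lambda(x)}$ it tends to $0$ on each ray, because $\partial_\eta U\to0$ by Cauchy's estimate. So it vanishes. Thus $Z$ solves \eqref{e:Z} and continues to $\T_\Ch$. For any other solution as in the lemma, the limit of $U$ is an eigenvector for $\lambda(\xi)$, so it equals $q$. This gives uniqueness.

By \eqref{e:V} and \eqref{e:volt}, we have $V=e_1+\mathcal RV$, where
\[
(\mathcal RV)_1=-\int_0^\infty(\tilde AV)_1(x+t\xi)\,dt,\qquad
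(\mathcal RV)_w=\frac{\partial_\xi V_w-(\tilde AV)_w}{\kappa_w}\quad(w\ne1).
\]
We apply Cauchy's estimate on $N$ equally spaced sets between $\T(r)$ and $\T(2r)$. It shows that $\mathcal R^N$ maps bounded holomorphic functions on $\T(r)$ to such functions on $\T(2r)$, with norm at most $(CN/|u|)^N$. Moreover,
\[
V=\sum_{m<N}\mathcal R^me_1+\mathcal R^NV.
\]
Each $\mathcal R^me_1$ is holomorphic for \emph{all} complex $|u|\ge u_0$ and is bounded there by $(Cm/|u|)^m$. For $|u|\ge2u_0$, the terms of degree at least $N$ in its Taylor series in $1/u$ contribute at most $2(Cm/|u|)^m(u_0/|u|)^{N-m}$. Hence $V$ has a Gevrey expansion. So has $U=QV$, because $Q$ is holomorphic in $1/u$.
\end{proof}

We denote the resulting solutions of \eqref{e:dunkl} and \eqref{e:hyper} by $K=Z/\varpi$ and $\Phi=hZ/\varpi$.

Suppose that $\Ch$ is the positive chamber. Then $\lambda-w\lambda$ is never a nonempty sum of positive roots. So \eqref{e:hyper} has a Frobenius solution $e^{\lambda-\rho}(e_1+\sum_\nu c_\nu e^{-\nu})$, where $\nu$ runs over such sums. By uniqueness it equals $\Phi$. Thus $\sum_w\Phi_w$ is the Harish-Chandra series of \cite{HO}.

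\section{Expansion of the hypergeometric functions}\label{s:hyper}

We apply Lemma~\ref{l:formal} to \eqref{e:hyper} with $D=\T$, and we absorb the factors $u^{-m}$ into the coefficients. This gives matrices $G_m(x,\lambda)$ which are rational and homogeneous of degree $-m$ in $\lambda$. We have $G_0=hI$.

\begin{Theorem}\label{t:global}
Let $k$ be any complex multiplicity, and let $0<b<2\pi$. There are constants $C$ and $\delta_0$ with the following property. If $\lambda\in\ac$, $\delta(\lambda)\ge\delta_0$ and $-\Re\lambda\in\overline\Ch$, then there is a holomorphic, invertible, equivariant matrix $G(x,\lambda)$ on $\T$ such that:
\begin{itemize}
\item[\rm(a)] Multiplication by $G$ maps the solutions of \eqref{e:dunkl} onto the solutions of \eqref{e:hyper}.
\item[\rm(b)] For all $N\ge1$ and all $x$ with $\max_\alpha|\Im\alpha(x)|\le b$,
\[
\Big|G(x,\lambda)-\sum_{m=0}^{N-1}G_m(x,\lambda)\Big|\le|h(x)|\Big(\frac{CN}{\delta(\lambda)}\Big)^N.
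\]
\item[\rm(c)] If $\Re k\ge0$, then $\Psi=G\E$.
\item[\rm(d)] On every sheet, $\Phi=\gamma(\lambda)GK$. The scalar $\gamma$ has a Gevrey expansion with leading term $1$.
\end{itemize}
\end{Theorem}

\begin{proof}
We use Lemma~\ref{l:jost} with $u=\delta(\lambda)$ and with a number $r=r(b)$ chosen below. For $v\in W$ define solutions on $v\T_\Ch$ by
\[
K^v(x)=vK(v^{-1}x),\qquad\Phi^v(x)=v\Phi(v^{-1}x).
\]
Let $\mathbf K$ and $\boldsymbol\Phi$ be the matrices with these columns. They are defined on the set $\T'\subset\T$ where no $\Im\alpha(x)$ vanishes.

On $\T(2r)$ we divide column $v$ of $\mathbf K$ and of $\boldsymbol\Phi/h$ by $e^{(v\lambda)(x)}/\varpi(v^{-1}x)$. Both matrices then have Gevrey expansions with leading term $I$. Therefore they are invertible on each component of $\T'$, and we can define
\[
G^*=\boldsymbol\Phi\mathbf K^{-1}\qquad\text{on }\T'.
\]
This matrix is equivariant and solves \eqref{e:gauge}, with $\Lambda$ in place of $u\Lambda$. On $\T(2r)$, $G^*/h$ has a Gevrey expansion with leading term $I$.

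\emph{Continuation across one wall.} We use the half-turn about the singularity, as in \cite[Section~4]{V}. Matching connection data in order to obtain a holomorphic transformation goes back to Sibuya \cite{Si}.

Let $x_0\in\T$ be such that $\Im x_0$ lies on exactly one wall. Let $s$ be the reflection in this wall, $\alpha$ a unit normal, and $\kappa$ the sum of the multiplicities of the positive roots proportional to $\alpha$. Assume first that $2\kappa\notin\mathbb Z$ for all walls. Let $\mathcal D\subset\T$ be the convex $s$-invariant set on which $\Im\beta(x)$ has the sign of $\Im\beta(x_0)$ for all other roots $\beta$. We write $x=x'+z\alpha$ with $x'$ on the wall.

For fixed $x'$, both systems are equations in $z$ on a horizontal strip. Their only singularity there is a simple pole at $0$ with residue $\kappa(s-1)$. They have Frobenius fundamental matrices
\[
N_j(x)z^{\kappa(s-1)},\qquad N_j=I\text{ at }z=0,
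\]
where $j=0$ refers to \eqref{e:dunkl} and $j=1$ to \eqref{e:hyper}. The $N_j$ are holomorphic and invertible on $\mathcal D$. By uniqueness, $N_j(sx)=sN_j(x)s$. Hence the half-turn $Y(z)\mapsto sY(ze^{-\pi i})$ acts on the coefficient vectors of both systems by the same matrix
\[
J=se^{-\pi i\kappa(s-1)}.
\]
It equals $1$ and $-e^{2\pi i\kappa}\ne1$ on the two eigenspaces of $s$.

Let $v$ be such that $\alpha$ is positive on $v\Ch$. Then $K^v$ and $\Phi^v$ are holomorphic for $|\arg z|<\pi$, with coefficient vectors $c_0^v$ and $c_1^v$. We have $K^{sv}(x)=sK^v(sx)$, and likewise for $\Phi$. So the columns with index $sv$ have coefficient vectors $Jc_j^v$ for $\Im z>0$, and $J^{-1}c_j^v$ for $\Im z<0$.

The vectors $c_0^v$, $Jc_0^v$ form a basis. Let $\Gamma(x')$ be the matrix which maps them to $c_1^v$, $Jc_1^v$. Since $J$ satisfies a quadratic equation, $\Gamma$ commutes with $J$. It therefore commutes with $s$, and it maps $J^{-1}c_0^v$ to $J^{-1}c_1^v$. Consequently
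\[
G^*=N_1\Gamma N_0^{-1}
\]
both for $\Im z>0$ and for $\Im z<0$. The right-hand side is holomorphic on all of $\mathcal D$.

\emph{Continuation to $\T$.} Now $G^*$ is holomorphic on a tube whose base is the base of $\T$ minus finitely many subspaces of codimension $2$. By Bochner's theorem, a function holomorphic on a tube with connected base extends to the convex hull \cite[Theorem~2.5.10]{Hor}. So $G^*$ is holomorphic on $\T$.

An excluded value of $k$ is a limit of allowed values. The corresponding matrices $G^*$ converge on $\T(2r)$. They solve linear systems which depend continuously on $k$, so they converge locally uniformly off the walls. By the maximum principle they converge locally uniformly on $\T$. Hence $G^*$ is holomorphic on $\T$ for every $k$. It is invertible because $d\det G^*=(\operatorname{tr}B)\det G^*$.

\emph{The estimate.} As is done at a turning point in \cite{DGS}, we transfer the bound from points away from the singularity. Fix a regular vector $\eta\in\ar$. Let $\mathcal S$ be the union of all strips
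\[
\{x+\zeta\eta:t_-\le\Im\zeta\le t_+\}
\]
whose two edges lie in $\T(2r)$. It is an open subset of $\T$. For given $x$, the real $t$ for which some $|\Im\alpha(x+it\eta)|$ is at most $2r$ form a set of measure $O(r)$. So for small $r=r(b)$, the set $\mathcal S$ contains all $x$ with $\max|\Im\alpha(x)|\le b$.

On each strip the coefficients of \eqref{e:gauge} are bounded outside a compact set. Hence $G^*/h$ grows at most exponentially there. By the Phragm\'en--Lindel\"of theorem it is bounded on $\mathcal S$. By the same theorem, restriction to $\T(2r)$ is an isometry on the bounded holomorphic functions on $\mathcal S$. The range of this isometry is closed, so it contains the coefficients of the expansion of $G^*/h$. Thus the Gevrey expansion holds on $\mathcal S$ with the same constants.

Finally, $G^*(0)\one=\gamma\one$ by equivariance, and $\gamma$ has a Gevrey expansion with leading term $1$. We put $G=G^*/\gamma$. The coefficients of its expansion satisfy \eqref{e:rec} and the normalization of Lemma~\ref{l:formal}, so they are the $G_m$. This proves (a), (b) and (d). The solution $G\E$ is holomorphic at $0$ with value $\one$, which proves (c).
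\end{proof}

\begin{Remarks}\quad
\begin{enumerate}
\item Let $R$ be reduced, and put $\lambda_\beta=\langle w\lambda,\beta^\vee\rangle$ for $\beta\in wR_+$. Then \eqref{e:rec} and the identity $c'+c^2+2c/t=\frac14$ give
\[
\frac{(G_1)_{w,s_\beta w}}h=-\frac{k_\beta\big(\frac12+c(\beta)\big)}{\lambda_\beta},\qquad
\frac{(G_1)_{ww}}h=\sum_{\beta\in wR_+}\frac{\frac12k_\beta-k_\beta^2c(\beta)}{\lambda_\beta}.
\]
The other entries vanish. Taking column sums, we obtain \eqref{e:head}.
\item For $R$ twice the restricted root system of a symmetric space of noncompact type, and $k$ half the root multiplicities, $F$ is the spherical function. The Heckman--Opdam Jacobi polynomials are multiples of $F(i\theta,\nu+\rho)$ with $\nu$ a dominant weight. For them (b) gives a formula of Hilb type to all orders on $\max|\alpha(\theta)|\le b$.
\item Let $\lambda_0$ be real and regular. Then one chamber $\Ch$ and one vector $\xi$ serve for all $\lambda=u\lambda_0$ with $\Re u\ge0$. So $G$ is holomorphic in a half-plane $\Re u>u_0$ and satisfies (b) there. By the Nevanlinna--Sokal theorem \cite{So}, these two facts imply that $\sum G_m(x,u\lambda_0)$ is Borel summable with sum $G$.
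\end{enumerate}
\end{Remarks}

\section{Removal of the restriction on $\lambda$}\label{s:walls}

The coefficients $G_m$ have poles when $\lambda$ lies on a wall. For bounded $x$ we now derive estimates that hold for every $\lambda$. We assume $\Re k\ge0$ and fix a regular vector $\eta\in\ar$.

\begin{Lemma}\label{l:harnack}
For each $t>0$ there is $C$ such that $|\E(x,\lambda+\zeta\eta)|\le C|\E(x,\lambda)|$ for all $\lambda\in\ac$, $|x|\le t$ and $|\zeta|\le t$.
\end{Lemma}

\begin{proof}
By the symmetry of $E$, the entire function $y(\zeta)=\E(\lambda+\zeta\eta,x)$ has the same norm as $\E(x,\lambda+\zeta\eta)$. It satisfies
\[
y'=\Big(X+\sum_{\alpha\in R_+}\frac{k_\alpha(s_\alpha-1)}{\zeta-\zeta_\alpha}\Big)y,\qquad\zeta_\alpha=-\frac{\alpha(\lambda)}{\alpha(\eta)},
\]
where $X$ is a bounded diagonal matrix. Suppose the lemma is false. After normalization we get entire solutions $y_j$ of such equations with $\max_{|\zeta|\le t}|y_j|=1$ and $y_j(0)\to0$. We may assume that $X$ converges and that each $\zeta_\alpha$ converges in $\C\cup\{\infty\}$.

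Gronwall's inequality on paths avoiding the limit points, followed by the maximum principle, shows that the $y_j$ are bounded on every disk. A subsequence converges to an entire solution $y\not\equiv0$ of the limit equation with $y(0)=0$. The order of this zero is a positive eigenvalue of the residue at $0$. This contradicts \eqref{e:nonres}.
\end{proof}

\begin{Theorem}\label{t:walls}
Let $\Re k\ge0$ and $|x|_R=\max_\alpha|\alpha(x)|$.
\begin{itemize}
\item[\rm(a)] For $x$ in a compact subset of $\T$ and all $\lambda\in\ac$,
\[
|\Psi(x,\lambda)-h(x)\E(x,\lambda)|\le\frac{C|x|}{1+|x|\delta(\lambda)}\,|\E(x,\lambda)|.
\]
\item[\rm(b)] Let $G_j^{(a)}$ be the homogeneous part of degree $a$ in the Taylor series of $G_j$ at $x=0$. Then $\E_m=\sum_{j+a=m}G_j^{(a)}\E$ is entire in $\lambda$. For each $b<2\pi$ and all $\lambda\in\ac$,
\[
\Psi(x,\lambda)=\sum_{m=0}^\infty\E_m(x,\lambda),\qquad|\E_m(x,\lambda)|\le C_b\Big(\frac{|x|_R}b\Big)^m|\E(x,\lambda)|\qquad\text{if }|x|_R<b.
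\]
\end{itemize}
\end{Theorem}

\begin{proof}
For each $\lambda$ there is a circle $|\zeta|=t$ on which $\delta(\lambda+\zeta\eta)\ge\delta_0$, with $t$ bounded independently of $\lambda$. Indeed, the excluded radii have bounded total length. For $x$ in a compact subset of $\T$, the maximum principle, Theorem~\ref{t:global} and Lemma~\ref{l:harnack} give
\begin{equation}\label{e:comp}
|\Psi(x,\lambda)|\le\max_{|\zeta|=t}|\Psi(x,\lambda+\zeta\eta)|\le C\max_{|\zeta|=t}|\E(x,\lambda+\zeta\eta)|\le C'|\E(x,\lambda)|.
\end{equation}
We have $\E(\varepsilon x,\lambda/\varepsilon)=\E(x,\lambda)$. So the function $\varepsilon\mapsto\Psi(\varepsilon x,\lambda/\varepsilon)$ is bounded by $C_b|\E(x,\lambda)|$ for $0<|\varepsilon|\le b/|x|_R$. Its singularity at $0$ is removable. Its Taylor coefficients are entire in $\lambda$ and satisfy the bound in (b). For regular $\lambda$, Theorem~\ref{t:global} with $\varepsilon\to0^+$ identifies them with $\E_m$. Setting $\varepsilon=1$ proves (b).

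We have $\E_0=\E$ and $h=1+O(|x|^2)$. So (b) and \eqref{e:comp} bound the left-hand side of (a) by $C|x||\E|$. It is also at most $C|\E|/\delta(\lambda)$. This follows from Theorem~\ref{t:global} if $\delta(\lambda)\ge\delta_0$, and from \eqref{e:comp} otherwise. The two bounds give (a).
\end{proof}

\section{Comparison with Olver \cite{O} and Volkmer \cite{V}}\label{s:compare}

System \eqref{e:rank1} is the case $n=1$ of \eqref{e:system}, with $B=B_1/u$. Let $(\mathcal Z_\mu,\mathcal Z_{\mu+1})$ stand for $(I_\mu,I_{\mu+1})$ or $(K_\mu,-K_{\mu+1})$. The function $\varphi_0=z^{-\mu}\mathcal Z_\mu(uz)$ satisfies $\varphi_0'/u=z^{-\mu}\mathcal Z_{\mu+1}(uz)$. Theorem~\ref{t:local} therefore gives solutions of \eqref{e:olver} of the form
\[
w=z\mathcal Z_\mu(uz)\,\mathcal A(z,u)+z\mathcal Z_{\mu+1}(uz)\,\mathcal B(z,u).
\]
The functions $\mathcal A$ and $\mathcal B$ are holomorphic in $z$, even and odd respectively, and $\mathcal A(0,u)=1$. They are the same for $I$ and $K$. By formal uniqueness their expansions are Olver's series $\sum A_su^{-2s}$ and $\sum B_su^{-2s-1}$. Our normalization $G_m(0)\one=0$ is the condition $A_s(0)=0$, $s\ge1$, used in \cite{V}.

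The expansions thus hold for all complex $\mu$, all $\arg u$ and all $\arg z$. For $f(z)=z^2$ and $\mathcal Z=I$ this contains the expansion of the Kummer function $M$ in \cite[Theorem~8.1]{V}. Parts (c) and (d) of Theorem~\ref{t:global} are the higher rank counterparts of the expansions of $M$ and $U$, with $\gamma(\lambda)$ in the role of the gamma factor that normalizes $U$.

\section{Concluding remark}

One region is not covered by our results, namely unbounded $x$ together with $\lambda$ at a bounded distance from a wall. Other basis functions are needed there. Already in rank one, at $\lambda=0$ and for $0<k<1$, we have $E=1$ while $F/h$ grows like $|x|^{1-k}$. Hypergeometric functions of parabolic subsystems of $R$ are the natural candidates. It would also be useful to have numerical values for our constants, which the compactness arguments in Lemmas~\ref{l:domain} and~\ref{l:harnack} do not supply.

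\end{document}
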